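\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SK}{\mathcal{SK}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\con}{\mathbin{\lrcorner}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\title{Stability of K\"ahler forms under symplectic deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A K\"ahler form is stable if all nearby symplectic forms are K\"ahler for
nearby complex structures. We show that on a compact K\"ahler manifold with
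semi-ample canonical bundle, the only obstruction to stability is a holomorphic
two-form on the canonical model. As an application, we answer the openness
question of Li and Ning for all K\"ahler surfaces outside one class of surfaces
of general type.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Kodaira and Spencer, a small deformation of the complex
structure of a compact K\"ahler manifold is again K\"ahler. One may instead
deform the symplectic form, and ask whether the complex structure can be made
to follow.

Let $X=(M,J)$ be a compact K\"ahler manifold. We call a K\"ahler form $\omega$
on $X$ \emph{stable} if, for every neighborhood of $J$, each closed real
two-form sufficiently close to $\omega$ is K\"ahler for some complex structure
in that neighborhood. Using geometric flows, Fei-Phong-Picard-Zhang \cite{FPPZ}
and Streets-Tian \cite{ST} showed that symplectic forms near a K\"ahler form
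are K\"ahler when $c_1(X)=0$. In the opposite direction, Dr\u aghici \cite{Dr}
used holomorphic two-forms to produce non-K\"ahler symplectic forms on surfaces
of general type.

In this paper, we determine when stability holds for manifolds with semi-ample
canonical bundle, in every dimension and every Kodaira dimension.

\begin{theo}[Stability of K\"ahler forms]\label{main}
Let $X$ be a compact K\"ahler manifold with $K_X$ semi-ample, and let
$B=\operatorname{Proj}\bigoplus_m H^0(X,mK_X)$ be its canonical model.
\begin{enumerate}
\item If $H^2(B,\cO_B)=0$, then every K\"ahler form on $X$ is stable.
\item If $H^2(B,\cO_B)\ne0$, then there are arbitrarily small deformations of
$X$ that carry unstable K\"ahler forms.
\end{enumerate}
\end{theo}

The hypothesis of (1) says that a resolution of $B$ has no holomorphic
two-forms. It always holds when $\kappa(X)\le1$, and we will see that it is
preserved by small deformations. Thus it is necessary and sufficient for the
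stability of all K\"ahler forms on all small deformations of $X$.

For a closed oriented four-manifold $M$, let $\SK(M)$ be the set of symplectic
forms inducing the orientation that are K\"ahler for some complex structure.
Li and Ning \cite{LN} ask whether $\SK(M)$ is open in the space of symplectic
forms. They prove that it is open when $b^+=1$ and when the Kodaira dimension
is zero (see also \cite{EV} for tori and K3 surfaces). They also prove that it
is not open when $b^+>1$ and $M$ has a negatively curved K\"ahler metric.
We obtain

\begin{theo}[K\"ahler surfaces]\label{surf}
Let $X$ be a compact K\"ahler surface, not necessarily minimal, with underlying
oriented manifold $M$.
\begin{enumerate}
\item If $X$ is not of general type, or if $p_g(X)=0$, then every K\"ahler form
on $X$ is stable, and $\SK(M)$ is open.
\item If $X$ is of general type and $p_g(X)>0$, then there are arbitrarily
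small deformations of $X$ that carry unstable K\"ahler forms. If moreover the
minimal model of $X$ has ample canonical bundle, then $\SK(M)$ is not open.
\end{enumerate}
\end{theo}

This settles stability for surfaces. It falls short of a full answer to the
openness question in one case: $X$ is of general type, $p_g>0$, and the minimal
model of \emph{every} complex structure on $M$ contains a $(-2)$-curve. There
we do not exclude that the forms near an unstable K\"ahler form are K\"ahler
for distant complex structures.

To prove Theorem \ref{main}(1), we need deformations of $X$ along which the
$(0,2)$-part of $[\omega]$ moves in all directions of $H^2(X,\cO_X)$. This is
the condition familiar from Green's density criterion \cite[\S5.3.4]{Vo}. The
Leray spectral sequence of $f:X\to B$ divides $H^2(X,\cO_X)$ into three pieces.
We reach $H^1(R^1f_*\cO_X)$ by regluing $X$ with vertical vector fields, as
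Kodaira did for elliptic surfaces \cite{Kod} (see \cite{CHL} for torus
fibrations). We reach $H^0(R^2f_*\cO_X)$ by applying Hitchin's deformation
\cite{Hi}, in the formulation of Gualtieri \cite{Gu2}, to vertical Poisson
structures. Takegoshi's harmonic theory \cite{Ta} supplies these fields across
the singular fibers, and we show that the two constructions fit into one
family. The outcome is slightly more general than we need.

\begin{prop}[Fibrations]\label{fib}
Let $f:X\to B$ be a surjective holomorphic map with connected fibers from a
compact K\"ahler manifold to a normal projective variety. Suppose a positive
power of $K_X$ is pulled back from $B$, and $H^2(B,\cO_B)=0$. Then every
K\"ahler form on $X$ is stable.
\end{prop}

The remaining piece is $H^2(B,\cO_B)$. Theorem \ref{main}(2) is proved by
turning it into an obstruction, using the Hodge index theorem on $B$.

Section 2 contains a criterion for stability. In Sections 3 and 4, we construct
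the deformations and prove Proposition \ref{fib}. Unstable forms are
constructed in Section 5, and surfaces are treated in Section 6.

\smallskip
\noindent{\bf Notation}: Manifolds are connected and complex structures are
integrable. Closeness refers to the $C^\infty$ topology unless we say
otherwise. We put $n=\dim_\CC X$. In holomorphic coordinates we write
$\partial_i=\partial/\partial z^i$,
$\partial_{\bar a}=\partial/\partial\bar z^a$ and
$h_{ia}=\omega(\partial_i,\partial_{\bar a})$, and we sum over repeated
coordinate indices. We let $\cH\cong H^2(X,\cO_X)$ be the space of harmonic
$(0,2)$-forms, and $H$ the projection onto it. We let $\cB^k$ be the space of
$(0,1)$-forms of H\"older class $C^{k,1/2}$ in the image of $\dbar^*$. By Hodge
theory, $\dbar^*\dbar:\cB^{k+1}\to\cB^{k-1}$ is an isomorphism.

\section{A criterion for stability}

We fix a K\"ahler form $\omega$ on $X$. We will twice have to solve an
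overdetermined equation with values in $(0,2)$-forms. The language of Dirac
structures (cf.\ \cite{Gu1}) lets us treat both at once.

We give $(TM\oplus T^*M)\otimes\CC$ the pairing
$\langle Y+\xi,Z+\zeta\rangle=\xi(Z)+\zeta(Y)$ and the bracket
$$[Y+\xi,Z+\zeta]=[Y,Z]+\mathcal L_Y\zeta-\iota_Zd\xi .$$
A \emph{Dirac structure} is an isotropic subbundle of rank $2n$ that is closed
under the bracket. A complex structure $I$ with a holomorphic Poisson bivector
$\pi$ defines the Dirac structure
$$L(I,\pi)=T^{0,1}_I\oplus\{\xi+\iota_\xi\pi:\ \xi\in\Lambda^{1,0}_I\}.$$
For a closed complex two-form $\sigma$, the map
$e^\sigma(Y+\xi)=Y+\xi+\iota_Y\sigma$ carries Dirac structures to Dirac
structures.

We call $L$ \emph{admissible} if it is transverse to
$T^{1,0}_J\oplus\Lambda^{0,1}_J$. In this case $L$ has unique local sections of
the form
\begin{equation}\label{frame}
e_a=Z_a+\gamma_{ab}\,d\bar z^b,\qquad
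Z_a=\partial_{\bar a}+\varphi^i_a\partial_i .
\end{equation}
Isotropy gives $\gamma_{ab}=-\gamma_{ba}$. The coefficients define a
$T^{1,0}$-valued $(0,1)$-form $\varphi(L)$, and a $(0,2)$-form $\gamma(L)$ with
$\gamma(\partial_{\bar a},\partial_{\bar b})=\gamma_{ab}$. If $\varphi$ is
smooth and small and the $Z_a$ commute, then the $Z_a$ span $T^{0,1}$ of a
complex structure $J_\varphi$. We then say that $\varphi$ is integrable.

\begin{lemm}\label{bianchi}
There is an $\epsilon>0$ with the following property. Let $L$ be an admissible
Dirac structure of class $C^2$ such that $\sup|\varphi(L)|<\epsilon$,
$H\gamma(L)=0$ and $\dbar^*\gamma(L)=0$. Then $\gamma(L)=0$, and the $Z_a$
commute.
\end{lemm}

\begin{proof}
The brackets $[Z_a,Z_b]$ lie in $T^{1,0}$, and so are annihilated by the
$d\bar z^c$. Hence the identity $\langle[e_a,e_b],e_c\rangle=0$ reads
$$Z_a\gamma_{bc}-Z_b\gamma_{ac}+Z_c\gamma_{ab}=0 .$$
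It follows that $|\dbar\gamma|\le C|\varphi|(|\nabla\gamma|+|\gamma|)$. Since
$H\gamma=0$ and $\dbar^*\gamma=0$, the elliptic estimate gives
$$\|\gamma\|_{W^{1,2}}\le C'\|\dbar\gamma\|_{L^2}
\le C''\epsilon\|\gamma\|_{W^{1,2}},$$
with constants depending only on $(X,\omega)$. For small $\epsilon$ this forces
$\gamma=0$. Then the $Z_a$ are sections of $L$, and $[Z_a,Z_b]$ lies in
$L\cap T^{1,0}=0$.
\end{proof}

Let $\varphi$ be integrable and $\sigma$ closed. The bundle $L(J_\varphi,0)$ is
spanned by the $Z_a$ and the forms $\zeta^i=dz^i-\varphi^i_bd\bar z^b$, and
$$\iota_{Z_a}\sigma=\sigma(Z_a,\partial_i)\zeta^i+\sigma(Z_a,Z_b)d\bar z^b.$$
Therefore $L=e^\sigma L(J_\varphi,0)$ is admissible, with
\begin{equation}\label{btr}
\varphi(L)=\varphi,\qquad \gamma(L)_{ab}=\sigma(Z_a,Z_b).
\end{equation}
For $\sigma=\omega$, the derivative of the last expression at $\varphi=0$ in
the direction $\psi$ is the $(0,2)$-form $\psi\con\omega$ with components
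\begin{equation}\label{contr}
(\psi\con\omega)_{ab}=\psi^i_ah_{ib}-\psi^i_bh_{ia}.
\end{equation}

\begin{defi}
We say that $\omega$ has enough deformations if for every $k\ge2$ there is a
$C^1$ map $u\mapsto\varphi_u$, from a neighborhood of $0$ in a finite
dimensional real vector space to $C^{k,1/2}$, with the following properties:
$\varphi_0=0$; each $\varphi_u$ is smooth and integrable; and the linear map
$u\mapsto H(\dot\varphi(u)\con\omega)$ is onto $\cH$. Here $\dot\varphi$ is
the derivative at $0$.
\end{defi}

\begin{prop}[Stability criterion]\label{crit}
If $\omega$ has enough deformations, then it is stable.
\end{prop}

\begin{proof}
Fix $k\ge2$. After restricting $u$ to a subspace, we may assume that
$u\mapsto H(\dot\varphi(u)\con\omega)$ is bijective. For a closed real two-form
$\sigma$ of class $C^{k,1/2}$ and $\beta\in\cB^{k+1}$, we put
$$\tilde\sigma=\sigma+d(\beta+\bar\beta),\qquad
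\gamma=\gamma\bigl(e^{\tilde\sigma}L(J_{\varphi_u},0)\bigr).$$
By \eqref{btr}, the map
$(u,\beta,\sigma)\mapsto(H\gamma,\dbar^*\gamma)\in\cH\oplus\cB^{k-1}$ is $C^1$
and vanishes at $(0,0,\omega)$. Its derivative there in $(u,\beta)$ is
$$(u,\beta)\longmapsto\bigl(H(\dot\varphi(u)\con\omega),\
\dbar^*(\dot\varphi(u)\con\omega)+\dbar^*\dbar\beta\bigr),$$
which is an isomorphism. The implicit function theorem gives, for $\sigma$ near
$\omega$, a zero $(u,\beta)$ that tends to $0$ as $\sigma\to\omega$. By Lemma
\ref{bianchi}, $\gamma=0$.

Now let $\sigma$ be smooth. Then $\beta$ solves
$\dbar^*\gamma+\dbar\dbar^*\beta=0$. This is a linear system with smooth
coefficients, whose symbol is close to that of the Dolbeault Laplacian; so
$\beta$ is smooth. The closed real form $\tilde\sigma$ has type $(1,1)$ for
$J_{\varphi_u}$ because $\gamma=0$. It is positive because it is close to
$\omega$.

Moser's argument for the path $\sigma+t\,d(\beta+\bar\beta)$ yields a
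diffeomorphism $\Phi$, which is $C^k$-close to the identity, with
$\Phi^*\tilde\sigma=\sigma$. Then $\sigma$ is K\"ahler for
$\Phi^*J_{\varphi_u}$, and this complex structure is $C^{k-1}$-close to $J$.
As $k$ is arbitrary, $\omega$ is stable.
\end{proof}

\section{Vertical polyvector fields}

In this section and the next, $f:X\to B$ is a surjective holomorphic map with
connected fibers onto a normal projective variety $B\subset\PP^N$. We let
$B^\circ\subset B$ be a smooth dense Zariski open set over which $f$ is a
submersion. We assume that the fibers $F$ over $B^\circ$ have $c_1(F)=0$ in
real cohomology.

By Yau's theorem, $[\omega|_F]$ contains a Ricci-flat K\"ahler form. By the
Bochner principle, all holomorphic tensors on $F$ are parallel for it
(cf.\ \cite{Be}). In particular,
\begin{equation}\label{comm}
\text{all Schouten brackets of holomorphic polyvector fields on $F$ vanish.}
\end{equation}

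\begin{defi}
For $q=1,2$, we let $\cA^q\subset f_*\Lambda^qT_X$ be the subsheaf of
polyvector fields that are tangent to the fibers over $B^\circ$. We call its
sections vertical.
\end{defi}

For a vector field $v$ and a bivector field $\pi$, we define a $(0,1)$-form
$v^\flat$ and a $(0,2)$-form $\pi^\flat$ by
$$v^\flat_a=v^ih_{ia},\qquad \pi^\flat_{ab}=\pi^{ij}h_{ia}h_{jb}.$$
Since $\omega$ is closed, these forms are $\dbar$-closed when $v$ and $\pi$ are
holomorphic. We obtain homomorphisms
$$\lambda_q:\cA^q\longrightarrow R^qf_*\cO_X .$$

\begin{lemm}\label{generic}
The map $\lambda_q$ is injective, and it is an isomorphism over $B^\circ$.
\end{lemm}

\begin{proof}
The corresponding map $H^0(F,\Lambda^qT_F)\to H^q(F,\cO_F)$ depends only on the
class of $\omega|_F$. For the Ricci-flat form in this class, it identifies
parallel $q$-vectors with parallel $(0,q)$-forms. Harmonic $(0,q)$-forms are
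conjugates of holomorphic forms, and hence parallel. So this map is an
isomorphism.

Since $h^q(F,\cO_F)$ is constant, both sheaves are locally free over $B^\circ$
and commute with base change there. Thus $\lambda_q$ is an isomorphism over
$B^\circ$. It is injective because $\cA^q$ is torsion free.
\end{proof}

To pass across the singular fibers we use the following result of Takegoshi
\cite[Theorems 4.3 and 5.2]{Ta}; see also \cite[\S4]{MT}.

\smallskip\noindent
{\sl Let $Y\to V$ be a proper surjective holomorphic map from an
$n$-dimensional K\"ahler manifold $(Y,\omega)$ to a reduced Stein space. Let
$E$ be a line bundle on $Y$ with a smooth semi-positive metric, and let
$q\ge1$. Then every class in $H^q(Y,K_Y\otimes E)$ is represented by
$\omega^q\wedge s$ for some $s\in H^0(Y,\Omega_Y^{n-q}\otimes E)$ that
satisfies $\partial\psi\wedge s=0$ whenever $\psi$ is the pull-back of a smooth
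plurisubharmonic exhaustion of $V$.}

\begin{lemm}\label{iso}
Suppose a positive power of $K_X$ is pulled back from $B$. Then $\lambda_q$ is
an isomorphism.
\end{lemm}

\begin{proof}
Let $V$ be a small connected Stein neighborhood of a point of $B$, and let
$Y=f^{-1}(V)$. A power of $K_Y$ is trivial, so $E=K_Y^{-1}$ has a flat metric.
Given a class in $H^q(Y,\cO_Y)$, we take $s$ as above. Under
$\Omega_Y^{n-q}\otimes E\cong\Lambda^qT_Y$, it corresponds to a holomorphic
$q$-vector $\xi$, and $\omega^q\wedge s$ corresponds to a nonzero constant
multiple of $\xi^\flat$.

It remains to see that $\xi$ is vertical. Let $g$ be the pull-back of a
holomorphic function on $V$. Applying $\partial\psi\wedge s=0$ to $\psi$ and to
$\psi+|g|^2$, we get $\bar g\,dg\wedge s=0$. Hence $dg\wedge s=0$, which means
$\iota_{dg}\xi=0$. Over $B^\circ$ the forms $dg$ span the conormal bundle of
the fibers, so $\xi\in\cA^q(V)$. Together with Lemma \ref{generic}, this gives
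the claim.
\end{proof}

\section{Deforming along the fibers}

We keep the notation of Section 3, and integrate vertical fields to a family of
complex structures.

\begin{prop}\label{enough}
Suppose $H^2(B,\cO_B)=0$, and suppose the maps
$$H^1(B,\cA^1)\to H^1(B,R^1f_*\cO_X)\quad\text{and}\quad
H^0(B,\cA^2)\to H^0(B,R^2f_*\cO_X)$$
are surjective. Then $\omega$ has enough deformations.
\end{prop}

We choose a finite open cover $\{V_\mu\}$ of $B$, and a finite dimensional
space $U_1$ of \v Cech $1$-cocycles of $\cA^1$ on it that maps onto
$H^1(B,R^1f_*\cO_X)$. We put $U_2=H^0(B,\cA^2)$. We let $\{\rho_\mu\}$ be a
subordinate partition of unity by restrictions of smooth functions on $\PP^N$.
For $v=(v_{\mu\nu})\in U_1$, the smooth vertical $(1,0)$-fields
$$w_\mu=\sum_\nu(\rho_\nu\circ f)\,v_{\mu\nu}\quad\text{on }f^{-1}(V_\mu)$$
satisfy $w_\mu-w_\nu=v_{\mu\nu}$. Hence the forms $\dbar w_\mu$ patch to a
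global form on $X$, and so do the forms $\dbar w_\mu^\flat$.

\begin{lemm}\label{reglue}
There is a smooth family of complex structures $J_v$, $v\in U_1$, with $J_0=J$,
such that every $\pi\in U_2$ is a holomorphic Poisson bivector for every $J_v$.
Writing $J_v=J_\varphi$ for small $v$, we have
$\varphi=-\dbar w_\mu+O(|v|^2)$.
\end{lemm}

\begin{proof}
The trajectories of $w_\mu+\bar w_\mu$ stay in the compact fibers of $f$, so
its time-one flow $\Phi_\mu$ is a diffeomorphism of $f^{-1}(V_\mu)$. On a fiber
over $B^\circ$, each $w_\mu$ restricts to a holomorphic vector field. By
\eqref{comm} and continuity, the fields $w_\mu+\bar w_\mu$ commute with each
other and preserve $\pi$. For the same reason, $[\pi,\pi]=0$.

Therefore $\Phi_\mu\circ\Phi_\nu^{-1}$ is the time-one flow of the holomorphic
field $v_{\mu\nu}$. The structures $\Phi_\mu^*J$ thus patch to a complex
structure $J_v$, and $\pi=\Phi_\mu^*\pi$ is holomorphic and Poisson for it.
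The functions $z^i\circ\Phi_\mu=z^i+w_\mu^i+O(|v|^2)$ are $J_v$-holomorphic.
Applying $Z_a$ to them gives the formula for $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{enough}]
Fix $k\ge2$. For small $u=(v,\pi)\in U_1\oplus U_2$, $\eta\in\cH$ and
$\beta\in\cB^{k+1}$, we consider
$$L=e^{\omega+\eta+d\beta}L(J_v,\pi).$$
The form $\eta$ is closed because $X$ is K\"ahler, so $L$ is a Dirac structure.
At the origin it equals $L(J,0)$, so it is admissible near the origin. The
values of $\varphi(L)$ and $\gamma(L)$ at $x\in M$ are smooth functions of $x$,
$u$ and $(\eta+d\beta)(x)$.

For $u=0$, \eqref{btr} gives $\gamma(L)=\eta+\dbar\beta$. Thus the derivative
of $(H\gamma(L),\dbar^*\gamma(L))$ in $(\eta,\beta)$ at the origin is the
isomorphism $(\eta,\beta)\mapsto(\eta,\dbar^*\dbar\beta)$. By the implicit
function theorem, there is a zero $(\eta_u,\beta_u)$ depending smoothly on $u$
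and vanishing at $u=0$. We let $L_u$ be the resulting Dirac structure, and put
$\varphi_u=\varphi(L_u)$.

The form $\beta_u$ solves the quasilinear system
$\dbar^*\gamma(L)+\dbar\dbar^*\beta=0$, whose linearization has symbol close to
that of the Dolbeault Laplacian. By elliptic regularity, $\beta_u$ and
$\varphi_u$ are smooth. By Lemma \ref{bianchi}, $\varphi_u$ is integrable.

We next compute $\dot\varphi$. For $\pi=0$, \eqref{btr} shows that $\varphi(L)$
does not depend on $(\eta,\beta)$. We may therefore take $\eta=\beta=0$ in
computing $\dot\varphi$, and Lemma \ref{reglue} gives
$\dot\varphi(v,0)=-\dbar w_\mu$. For $v=0$, the bundle $e^\omega L(J,\pi)$ is
spanned by
$$\partial_{\bar a}-h_{ia}dz^i\quad\text{and}\quad
dz^i+\pi^{ij}\partial_j+\pi^{ij}h_{jb}d\bar z^b .$$
Eliminating $dz^i$ and comparing with \eqref{frame}, we get
$\dot\varphi(0,\pi)^j_a=\pi^{ij}h_{ia}$. By \eqref{contr} and the identity
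$\partial_{\bar a}h_{ib}=\partial_{\bar b}h_{ia}$,
\begin{equation}\label{deriv}
\dot\varphi(v,\pi)\con\omega=-\dbar w_\mu^\flat+2\pi^\flat .
\end{equation}

Finally we show that these forms represent all of $H^2(X,\cO_X)$. Let $G$ be
the kernel of $H^2(X,\cO_X)\to H^0(B,R^2f_*\cO_X)$. By assumption, the classes
$[\pi^\flat]$ fill $H^2(X,\cO_X)/G$. Since $f_*\cO_X=\cO_B$ and
$H^2(B,\cO_B)=0$, the Leray spectral sequence embeds $G$ in
$H^1(B,R^1f_*\cO_X)$. This embedding sends a form to the differences of its
local primitives. Hence $[\dbar w^\flat_\mu]$ lies in $G$, and maps up to sign
to the class of $(v_{\mu\nu}^\flat)$. By the choice of $U_1$, these classes
fill $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fib} and Theorem \ref{main}(1)]
By adjunction, the fibers over $B^\circ$ have torsion canonical bundle. The
Proposition now follows from Lemma \ref{iso} and Propositions \ref{enough} and
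\ref{crit}. If $K_X$ is semi-ample, the map to the canonical model has connected
fibers, and a power of $K_X$ is pulled back along it. This gives Theorem
\ref{main}(1).
\end{proof}

\section{Unstable K\"ahler forms}

We first recall two consequences of Kuranishi's theorem \cite{Ku}. Let $S$ be a
small representative of the reduced Kuranishi space of a compact K\"ahler
manifold $X$, with fibers $X_s=(M,J_s)$. The family is complete at every
$s\in S$. Moreover, every complex structure close to $J_s$ is the pull-back of
some $J_{s'}$, with $s'$ close to $s$, by a diffeomorphism isotopic to the
identity.

\begin{lemm}\label{general}
There are points $s$ arbitrarily close to the base point of $S$ with the
following property. Every rational Hodge substructure of $H^2(X_s,\QQ)$ is a
Hodge substructure, with the same Hodge numbers, for all complex structures
sufficiently close to $J_s$.
\end{lemm}

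\begin{proof}
Take a ball in the smooth locus of $S$. For a rational subspace of $H^2(M,\QQ)$,
the points of the ball at which it is a Hodge substructure form a real analytic
subset. We choose $s$ outside the countably many such subsets that are proper.
The Hodge numbers of the substructure are upper semi-continuous and have
constant sum, so they are constant.
\end{proof}

For the rest of this section, $K_X$ is semi-ample and $f:X\to B$ is the map to
the canonical model. We put $K=c_1(K_X)$, $\kappa=\dim B$ and $r=n-\kappa$. The
class $K$ is represented by a form $\alpha\ge0$, a positive multiple of the
pull-back of the Fubini-Study form. Thus $\kappa$ is the largest exponent with
$K^\kappa\ne0$.

We fix a projective resolution $\tilde B\to B$, and a K\"ahler modification
$\tilde X\to X$ on which $f$ lifts to $\tilde f:\tilde X\to\tilde B$. By a
theorem of Nakayama \cite{Na}, $B$ has rational singularities. Hence
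$H^2(B,\cO_B)=H^2(\tilde B,\cO_{\tilde B})$, and this space injects into
$H^2(\tilde X,\cO_{\tilde X})=H^2(X,\cO_X)$.

\begin{lemm}\label{basic}
If $\kappa\ge2$, then
$h^2(B,\cO_B)=\dim\{\theta\in H^{2,0}(X): K^{\kappa-1}\theta=0\}$.
\end{lemm}

\begin{proof}
We show that the right hand space consists of the two-forms coming from
$\tilde B$. This is clear if $\kappa=n$, so let $\kappa<n$. A form coming from
$\tilde B$ satisfies $\alpha^{\kappa-1}\wedge\theta=0$ for degree reasons.

Conversely, suppose $K^{\kappa-1}\theta=0$. The non-negative form
$\theta\wedge\bar\theta\wedge\alpha^{\kappa-1}\wedge\omega^{r-1}$ has integral
zero, and so vanishes. At a point over $B^\circ$, diagonalize $\alpha$ with
respect to $\omega$, with the first $\kappa$ eigenvalues positive. The form is
then a combination, with positive coefficients, of the $|\theta_{ij}|^2$ with
$i<j$ and $j>\kappa$. Hence $\theta$ is annihilated by vectors tangent to the
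fibers. As $\theta$ is closed and the fibers are connected,
$\theta=f^*\theta^\circ$ over $B^\circ$. The push-forward of
$\theta\wedge\omega^r$ by $\tilde f$ is a closed $(2,0)$-current, hence a
holomorphic form on $\tilde B$. It extends a nonzero multiple of $\theta^\circ$.
\end{proof}

\begin{lemm}\label{persist}
Every small deformation of $X$ has semi-ample canonical bundle, with the same
values of $\kappa$ and $h^2(B,\cO_B)$.
\end{lemm}

\begin{proof}
Choose $m>0$ with $mK_X$ globally generated. The general member of $|mK_X|$ is
smooth. By Levine's theorem \cite{Le}, this implies that $h^0(mK_{X_s})$ is
constant along every small disc through the base point of $S$. By
semi-continuity it is constant near the base point. Thus the sections of $mK_X$
extend, and $mK_{X_s}$ is globally generated.

The number $\kappa$ depends only on the class $K$. If $\kappa\le1$, then
$h^2(B,\cO_B)=0$. If $\kappa\ge2$, the kernel of $K^{\kappa-1}$ on $H^2(M,\QQ)$
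is a Hodge substructure for all $s$. Its Hodge numbers are then constant, and
Lemma \ref{basic} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We have $\kappa\ge2$. By Lemma \ref{persist}, we may replace $X$ by a
deformation $X_s$ as in Lemma \ref{general}. We construct an unstable K\"ahler
form on it.

Let $W=f^*H^2(B,\QQ)$. It is a Hodge substructure of $H^2(X,\QQ)$ containing
$K$. It is isomorphic to the image of $H^2(B,\QQ)$ in $H^2(\tilde B,\QQ)$, and
is therefore polarizable. Rational singularities are Du Bois \cite{Kov}, so
$H^2(B,\CC)\to H^2(B,\cO_B)$ is onto. Hence $W^{2,0}\ne0$.

Since $B$ is irreducible of dimension $\kappa$, there is a rational symmetric
form $q$ on $W$ such that
\begin{equation}\label{ring}
w_1w_2K^{\kappa-2}=q(w_1,w_2)K^\kappa,\qquad w_1w_2w_3K^{\kappa-2}=0
\qquad(w_i\in W).
\end{equation}
We have $q(K,K)=1$, and $q$ is positive definite on the real part of
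$W^{2,0}\oplus W^{0,2}$. The class on $\tilde B$ corresponding to $K$ is a limit
of K\"ahler classes. By the Hodge index theorem, $q$ is therefore negative
semi-definite on $K^\perp\cap W^{1,1}_\RR$.

Let $T\subset W$ be the smallest rational Hodge substructure whose
complexification contains $W^{2,0}$. By semi-simplicity, $T$ has no nonzero
substructure or quotient of type $(1,1)$. Hence $q(K,T)=0$, and $q|_T$ is
non-degenerate. It follows that $q$ is negative definite on $T^{1,1}_\RR$, and
that its positive index on $T$ is $2\dim T^{2,0}$.

For $a\in H^2(M,\RR)$, we put $\vol(a)=\int a^rK^\kappa$ and define
$p(a)\in T_\RR$ by
$$q(p(a),w)=\int_Ma^{r+1}K^{\kappa-2}w\qquad\text{for all }w\in T .$$
If $a$ has type $(1,1)$, then so does $p(a)$. By \eqref{ring}, for $w\in T_\RR$
and $t\in\RR$,
\begin{equation}\label{shift}
\vol(a+w+tK)=\vol(a),\qquad p(a+w+tK)=p(a)+(r+1)\vol(a)\,w .
\end{equation}

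We claim that some K\"ahler class $a$ has $p(a)=0$. Start from any K\"ahler
form $\omega$, and let
$$w=\frac{p([\omega])}{(r+1)\vol([\omega])}\in T^{1,1}_\RR .$$
Write $w=f^*w_B$ with $w_B\in H^2(B,\RR)$. The image of $w_B$ in $H^2(B,\cO_B)$
is zero, since this space injects into $H^2(X,\cO_X)$. So $w_B$ comes from
$H^1(B,\cO_B/\RR)$, that is, from a cocycle of pluriharmonic functions. By a
partition of unity, we write this cocycle as $g_\mu-g_\nu$, where the $g_\mu$
are locally restrictions of smooth real functions on $\PP^N$. Up to a constant
factor, the forms $\sqrt{-1}\,\partial\dbar(g_\mu\circ f)$ patch to a
representative $\chi$ of $w$. By compactness, $\chi\le t\alpha$ for large $t$.
Then $\omega_1=\omega-\chi+t\alpha$ is K\"ahler. By \eqref{shift}, its class
$a$ has $p(a)=0$.

We show that $\omega_1$ is unstable. Take $0\ne\theta\in T^{2,0}$. By Lemma
\ref{general} and continuity, $J$ has a neighborhood such that for each $J'$ in
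it, $T$ is a Hodge substructure with unchanged Hodge numbers, and $q$ is
positive definite on the real part of $T^{2,0}_{J'}\oplus T^{0,2}_{J'}$.

Suppose that $\omega_1+\delta\re\theta$, with $\delta\ne0$, is K\"ahler for
such a $J'$, and let $a'$ be its class. Both $a'$ and $K$ have type $(1,1)$ for
$J'$, and
$$q(w_1,w_2)=\vol(a')^{-1}\int_Mw_1w_2K^{\kappa-2}(a')^r .$$
Hence $T^{1,1}_{J'}$ is the $q$-orthogonal complement of
$T^{2,0}_{J'}\oplus T^{0,2}_{J'}$. Counting the positive index, we see that $q$
is negative definite on its real part. This real part contains $p(a')$. But
\eqref{shift} gives $p(a')=(r+1)\vol(a)\,\delta\re\theta$, on which $q$ is
positive. This contradiction holds for every $\delta\ne0$, so $\omega_1$ is
unstable.
\end{proof}

\section{Application: K\"ahler surfaces}

We now prove Theorem \ref{surf}. Since $X$ need not be minimal, we use the
criteria of Sections 2 and 4 directly.

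\begin{proof}[Proof of Theorem \ref{surf}(1)]
We show that every K\"ahler form $\omega$ on $X$ has enough deformations. If
$p_g=0$, then $\cH=0$ and the constant family suffices. Otherwise
$\kappa(X)$ is $1$ or $0$.

If $\kappa(X)=1$, let $f:X\to B$ be the elliptic fibration. Both $H^2(B,\cO_B)$
and $R^2f_*\cO_X$ vanish for dimension reasons. By Lemma \ref{generic},
$\lambda_1$ is injective and its cokernel has finite support. So $\lambda_1$ is
onto on $H^1$, and Proposition \ref{enough} applies.

If $\kappa(X)=0$, the minimal model $X_0$ is a K3 surface or a torus. We use
periods, as in \cite{EV,LN}. Blowing up the Kuranishi family of $X_0$
successively along sections gives a deformation $\varphi_u$ of $X$ over a
smooth base, with a holomorphic family of nonzero two-forms $\theta_u$. By the
local Torelli theorem, the derivatives of $[\theta_u]$ span $H^{1,1}(X_0)$
modulo $[\theta_0]$. The component of $[\omega]$ in $H^{1,1}(X_0)$ has positive
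square, so it is nonzero. Hence the holomorphic function
$\int\theta_u\wedge\omega$ has nonzero derivative at $0$. Only the $(0,2)$-part
of $\omega$ contributes to the integral, so this derivative is
$u\mapsto\int\theta_0\wedge(\dot\varphi(u)\con\omega)$. As $\dim_\CC\cH=1$, the
form $\omega$ has enough deformations.

By Proposition \ref{crit}, every K\"ahler form on $X$ is stable. Both
$p_g=(b^+-1)/2$ and the property of being of general type depend only on the
oriented manifold $M$ \cite{FQ,FM}. So the same conclusion holds for every
K\"ahler structure on $M$, and $\SK(M)$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}(2)]
We use Dr\u aghici's perturbation \cite{Dr}. Let $\omega$ be a K\"ahler form,
let $\theta\ne0$ be a holomorphic two-form, and let $\delta\ne0$. The classes of
$\omega$ and $\omega_\delta=\omega+\delta\re\theta$ span a positive definite
plane. By the Hodge index theorem, $\omega_\delta$ is not K\"ahler for any
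complex structure for which $[\omega]$ has type $(1,1)$.

For the first statement, take $X_s$ as in Lemma \ref{general}. It is of general
type, hence projective. A rational K\"ahler class on $X_s$ has type $(1,1)$ for
all nearby complex structures. Any K\"ahler form in this class is therefore
unstable.

For the second statement, we may assume that $X$ is the blow-up of its minimal
model at distinct points, since this does not change $M$. Let $K_0$ be the
pull-back of the ample canonical class, and let $E_1,\dots,E_l$ be the
exceptional classes. Choose $\omega$ in the K\"ahler class
$K_0-\epsilon\sum E_i$, with $\epsilon>0$ small. The Seiberg-Witten basic
classes of $M$ are $\pm K_0\pm E_1\pm\dots\pm E_l$. Since $b^+>1$, basic
classes have type $(1,1)$ for every K\"ahler structure on $M$ \cite{Wi,FM}. The
same is then true of $[\omega]$, which lies in their span. Hence
$\omega_\delta\notin\SK(M)$ for all $\delta\ne0$, while $\omega\in\SK(M)$.
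\end{proof}

\end{document}
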